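\documentclass[11pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Sharp Harnack inequalities for Hessian eigenvalues \\ of convex solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_1\le\cdots\le\lambda_n$ be the Hessian eigenvalues of a convex solution of an elliptic equation with Bian-Guan structure. Sz\'ekelyhidi-Weinkove bounded the $L^q$ norm of $\lambda_\ell$ by its infimum, for some small $q>0$. Under the same hypotheses we find the exact range of $q$ for every eigenvalue. It is $q<\frac{n-\ell+1}{n-\ell-1}$ for $\ell\le n-2$, with a weak-type estimate at the endpoint. For $\lambda_{n-1}$ there is an exponential estimate, and $\lambda_n$ satisfies the full Harnack inequality. The full Harnack inequality fails for every other eigenvalue, already for Poisson's equation.
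\end{abstract}

\maketitle

\section{Introduction}

For many elliptic equations, an eigenvalue of the Hessian of a convex solution cannot vanish at one point without vanishing everywhere. The first such constant rank theorems are due to Caffarelli-Friedman \cite{CF} and Yau (see \cite{SWYY}). They were extended to higher dimensions by Korevaar-Lewis \cite{KL}, and to fully nonlinear equations by Caffarelli-Guan-Ma \cite{CGM} and Bian-Guan \cite{BG,BG2}, under a convexity condition of the type introduced by Alvarez-Lasry-Lions \cite{ALL}. For other proofs, recent variants and applications, see \cite{BIS,LMS,LX,LXZ,OY,SW1}.

Sz\'ekelyhidi-Weinkove \cite{SW2} made the theorem of Bian-Guan quantitative. Their result is that each eigenvalue $\lambda_\ell$ of the Hessian satisfies a weak Harnack inequality
\begin{equation}\label{wh}
\|\lambda_\ell\|_{L^q(B_{1/2})}\le C\inf_{B_{1/2}}\lambda_\ell .
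\end{equation}
Their exponent $q>0$ comes from the Krylov-Safonov theory. It is not explicit, and it is allowed to depend on the bounds for the equation and the solution. To our knowledge this is the strongest estimate of its kind in the literature. It leaves open how large $q$ can be, and in particular whether one can take $q=\infty$.

We answer both questions, for all $n$ and $\ell$, with no additional hypothesis. The optimal exponent is independent of the ellipticity constant. It is determined by $n-\ell$, the number of eigenvalues above $\lambda_\ell$.

The setting is that of \cite{SW2}. Let $n\ge2$, write $B_r=B_r(0)\subset\R^n$ and $B=B_1$, and let
$$F=F(A,p,u,x)\in C^2(\Sym_n(\R)\times\R^n\times\R\times B).$$
With $\Sym_n^+(\R)$ denoting the positive definite symmetric matrices, the Bian-Guan condition is that
\begin{equation}\label{convex}
(A,u,x)\mapsto F(A^{-1},p,u,x)\quad\text{is locally convex on }\Sym_n^+(\R)\times\R\times B\text{ for every }p.
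\end{equation}
Let $u\in C^3(B)$ be a convex function such that
\begin{equation}\label{eqn}
F(D^2u,Du,u,x)=0,\qquad \Lambda^{-1}I\le\big(F^{ij}(D^2u,Du,u,x)\big)\le\Lambda I\qquad\text{on }B,
\end{equation}
where $F^{ij}=\partial F/\partial A_{ij}$. We call a constant \emph{uniform} if it depends only on $n$, $\Lambda$, $\|u\|_{C^3(B)}$ and $\|F\|_{C^2}$. The last norm is needed only at the points $(D^2u(x),Du(x),u(x),x)$.

\begin{theorem}\label{main}
Assume \eqref{convex} and \eqref{eqn}. Let $0\le\lambda_1\le\cdots\le\lambda_n$ be the eigenvalues of $D^2u$ and put $m_\ell=\inf_{B_{1/2}}\lambda_\ell$. There are uniform constants $C,c>0$ such that the following hold for all $s>0$.
\begin{enumerate}
\item[(i)] If $1\le\ell\le n-2$, then
$$\big|\{x\in B_{1/2}:\lambda_\ell(x)>s\,m_\ell\}\big|\le Cs^{-q_\ell},\qquad q_\ell=\frac{n-\ell+1}{n-\ell-1}.$$
\item[(ii)] $\big|\{x\in B_{1/2}:\lambda_{n-1}(x)>s\,m_{n-1}\}\big|\le Ce^{-cs}$.
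\item[(iii)] $\sup_{B_{1/2}}\lambda_n\le Cm_n$.
\end{enumerate}
In particular \eqref{wh} holds for $0<q<q_\ell$ if $\ell\le n-2$, for $0<q<\infty$ if $\ell=n-1$, and for $0<q\le\infty$ if $\ell=n$, with a constant depending also on $q$.
\end{theorem}

These ranges cannot be enlarged. For an integer $d\ge1$ and $0<\rho\le1$ set
$$\Gamma_d(\rho)=\rho^{1-d}\quad(d\ge2),\qquad\Gamma_1(\rho)=1+\log(1/\rho).$$
This is the profile of the fundamental solution of the Laplacian in $\R^{d+1}$.

\begin{theorem}\label{sharp}
Let $1\le\ell\le n-1$ and $d=n-\ell$, and write $\hat x=(x_1,\ldots,x_{d+1})$. There are $C,c>0$ depending only on $n$ with the following property. For each $r\in(0,1/8)$ there are a smooth convex function $u$ and a smooth concave function $f$ on $B$ such that
$$\Delta u=f,\qquad\|u\|_{C^3(B)}+\|f\|_{C^2(B)}\le C,\qquad cr^{d+2}\le m_\ell\le Cr^{d+2},$$
and
$$\lambda_\ell(x)\ge c\,m_\ell\,\Gamma_d(|\hat x|+r)\qquad\text{on }B_{1/2}.$$
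\end{theorem}

The operator $F=\tr A-f(x)$ satisfies \eqref{convex}. Letting $r\to0$, we see that \eqref{wh} fails for $q=q_\ell$ when $\ell\le n-2$, and for $q=\infty$ when $\ell=n-1$. We also see that the decay rates in (i) and (ii) are optimal, up to the values of $C$ and $c$.

Although the full Harnack inequality fails for $\ell<n$, there is a pointwise substitute.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, there is a uniform $C$ such that
$$\sup_{B_{1/2}}\lambda_{n-1}\le Cm_{n-1}\log\Big(2+\frac1{m_{n-1}}\Big),\qquad
\sup_{B_{1/2}}\lambda_\ell\le Cm_\ell^{2/(n-\ell+1)}\quad(\ell\le n-2),$$
where the first bound is read as $0$ if $m_{n-1}=0$.
\end{corollary}

The first bound is sharp by Theorem \ref{sharp}. We do not claim that the power in the second is optimal; Theorem \ref{sharp} shows only that it cannot exceed $3/(n-\ell+2)$.

The paper is organized as follows. Section \ref{secprelim} records the consequence of \eqref{convex} that we use, together with standard facts about supersolutions.

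Section \ref{secdi} contains two differential inequalities. As in \cite{BG,SW1,SW2}, we compute with concave expressions in the Hessian. The supersolution of \cite{SW2} is comparable to $\lambda_\ell^{1/2}$, whereas the endpoint estimate calls for one comparable to $\lambda_\ell$ itself. We define such a function implicitly, through the resolvent of $D^2u$ with respect to the metric $(F^{ij})^{-1}$. We also prove, on small balls and in suitable coordinates, the matrix inequality
\begin{equation}\label{intromat}
F^{ij}\partial_i\partial_jJ\le CI,\qquad J=D^2u\,(D^2u+tI)^{-1},
\end{equation}
with $C$ independent of $t>0$. The results of \cite{SW2} are not used.

Section \ref{secgrowth} is where the exponent $q_\ell$ originates. We combine \eqref{intromat} with the symmetry of $D^3u$ to show that the average $M(r)$ of $\lambda_1+\cdots+\lambda_\ell$ at scale $r$ satisfies
$$M''+\frac{n-\ell}{r}M'\le\text{error}.$$
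Thus $M$ behaves like a radial superharmonic function in dimension $n-\ell+1$ instead of $n$. We control the error by downward induction on $\ell$, so no gap between $\lambda_\ell$ and $\lambda_{\ell+1}$ has to be assumed.

Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{secproof}, and Theorem \ref{sharp} in Section \ref{secex}.

\section{Preliminaries}\label{secprelim}

Unless stated otherwise, $C$ and $c$ are positive uniform constants. Matrices carry the Hilbert-Schmidt norm. We write
$$W=D^2u,\qquad a^{ij}=F^{ij}(D^2u,Du,u,x),\qquad L=a^{ij}\partial_i\partial_j,\qquad\theta=\frac1{2n},$$
and $W_i=\partial_iW$, $W_\xi=\xi^iW_i$ for $\xi\in\R^n$. The matrix $a=(a^{ij})$ is $C^1$, with $|Da|\le C$.

\subsection{The structure condition}
Differentiating the equation once gives
\begin{equation}\label{once}
Lu_k=-F^{p_i}u_{ik}-F^uu_k-F^{x_k}.
\end{equation}
The right side is $C^1$, so $u\in W^{4,p}_{\rm loc}(B)$ for all $p<\infty$ by \cite[Theorem 9.19]{GT}. Condition \eqref{convex} enters only through the next lemma, which is a form of the basic computation of \cite{BG}. If $X$ is a symmetric matrix whose range lies in that of $W$, then $X=WH$ for some matrix $H$. We set $XW^{-1}X=H^TWH$, which does not depend on the choice of $H$.

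\begin{lemma}\label{lemstruct}
At almost every point of $B$ we have
\begin{equation}\label{struct}
Lu_{\xi\xi}\le2\tr(aXW^{-1}X)+C(|\xi|+|X|)\big(|X-W_\xi|+|W\xi|\big)+C|W_\xi\xi|
\end{equation}
for all $\xi\in\R^n$ and all symmetric $X$ whose range lies in that of $W$. Here $Lu_{\xi\xi}=\xi^T(LW)\xi$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Hessian of $F$ in all its variables, regarded as a quadratic form. Differentiating \eqref{once} gives, almost everywhere,
\begin{equation}\label{twice}
Lu_{\xi\xi}=-\mathcal H(W_\xi,W\xi,u_\xi,\xi)-F^{p_i}u_{i\xi\xi}-F^uu_{\xi\xi}.
\end{equation}
For $A>0$ we have $(A^{-1}-sA^{-1}XA^{-1})^{-1}=A+sX+s^2XA^{-1}X+O(s^3)$. Hence \eqref{convex} implies that at $(A,Du,u,x)$,
\begin{equation}\label{form}
\mathcal H(X,0,u_\xi,\xi)+2F^{ij}(XA^{-1}X)_{ij}\ge0.
\end{equation}
Taking $A=W+\delta I$ and letting $\delta\to0$, we obtain \eqref{form} for $A=W$. The values of $\mathcal H$ in \eqref{twice} and \eqref{form} then differ by at most $C(|\xi|+|X|)(|X-W_\xi|+|W\xi|)$, and \eqref{struct} follows.
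\end{proof}

We will make affine changes of coordinates so that $a=I$ at a given point. The linear part of such a change, and its inverse, are bounded in terms of $n$ and $\Lambda$. The hypotheses are preserved on the transformed domain, with new uniform constants. By the min-max principle, each $\lambda_\ell$ changes by a factor bounded above and below.

\begin{remark}
In \cite{BG2}, condition \eqref{convex} is relaxed to local convexity of the sets $\{(A,u,x):F(A^{-1},p,u,x)\le0\}$, together with a nondegeneracy condition which forces $\Delta u>0$. Our estimates hold in that setting too, with constants depending also on a positive lower bound for $\Delta u$. It suffices to check Lemma \ref{lemstruct}. Since $\tr(aW)\ge c$, there is a number $s$ such that $DF$ annihilates $(X+sW,0,u_\xi,\xi)$, and \eqref{once} gives $|s|\le C(|X-W_\xi|+|W\xi|)$. By the implicit function theorem there are multiples $A_\delta\to W$ of $W+\delta I$ with $F(A_\delta,Du,u,x)=0$. Choose $s_\delta\to s$ so that $(X+s_\delta A_\delta,0,u_\xi,\xi)$ is tangent to $\{F=0\}$ there. The relaxed condition gives \eqref{form} in tangent directions. In the limit we get \eqref{form} at $W$ with $X+sW$ in place of $X$. Returning to $X$ costs at most $C|s|(|\xi|+|X|)$, which is allowed in \eqref{struct}.
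\end{remark}

\subsection{The weak Harnack inequality}
Since $a$ is Lipschitz, we can use the theory of equations in divergence form. We need the following version.

\begin{proposition}\label{propwh}
Let $R>1$ and $\Lambda^{-1}I\le a\le\Lambda I$ on $B_R$. Let $v\in C^1(B_R)$ be positive, and suppose that a continuous vector field $Y$ satisfies
$$|Y-Dv|\le Kv,\qquad\partial_j(a^{ij}Y_i)\le K(v+|Dv|)\quad\text{weakly in }B_R.$$
Put $m=\inf_{B_1}v$. Then there is $C=C(n,\Lambda,K,R)$ such that for all $\tau>0$,
\begin{gather}
\|v\|_{L^{1+2\theta}(B_1)}+\|Dv\|_{L^1(B_1)}\le Cm,\qquad\int_{B_1}v^{-1-\theta}|Dv|^2\le Cm^{1-\theta},\label{wh1}\\
\int_{B_1\cap\{v<\tau\}}|Dv|^2\le C\tau m.\label{wh2}
\end{gather}
\end{proposition}

\begin{proof}
The function $v$ is a weak supersolution of a linear equation in divergence form with bounded coefficients. For such functions the weak Harnack inequality holds with every exponent in $[1,n/(n-2))$, see \cite[Theorem 8.18]{GT}. With a chain of balls it gives $\|v\|_{L^{1+2\theta}(B_{R'})}\le Cm$ for each fixed $R'\in(1,R)$. Let $\chi$ be a cutoff function supported in $B_{R'}$. Testing with $\chi^2v^{-\theta}$ and using Young's inequality,
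$$\int\chi^2v^{-1-\theta}|Dv|^2\le C\int(\chi^2+|D\chi|^2)v^{1-\theta}\le Cm^{1-\theta}.$$
The Cauchy-Schwarz inequality now gives $\int\chi|Dv|\le Cm$. This proves \eqref{wh1}, and the same bounds on any fixed ball $B_{R'}$ with $R'<R$. Finally, testing with $\chi^2(\tau-v)_+$ gives
$$\int_{\{v<\tau\}}\chi^2|Dv|^2\le C\tau\int_{B_{R'}}(v+|Dv|)\le C\tau m.\qedhere$$
\end{proof}

When $a$ is Lipschitz, the proposition applies with $Y=Dv$ to positive $v\in C^1\cap W^{2,2}_{\rm loc}$ with $Lv\le Cv$.

\section{Two differential inequalities}\label{secdi}

\subsection{A supersolution comparable to $\lambda_\ell$}

\begin{lemma}\label{lemV}
Let $1\le\ell\le n$ and $\ve>0$. There are a function $V\in C^1(B)$ and a continuous vector field $Y\in W^{1,2}_{\rm loc}(B)$ such that
$$c(\lambda_\ell+\ve)\le V\le C(\lambda_\ell+\ve),\qquad|Y-DV|\le CV,\qquad\partial_j(a^{ij}Y_i)\le C(V+|DV|)\quad\text{a.e.},$$
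with uniform constants independent of $\ve$.
\end{lemma}

\begin{proof}
\emph{Step 1: definition.} For symmetric matrices $A\ge0$ and $g>0$, let $f(A,g)$ be the solution $V>0$ of
\begin{equation}\label{defV}
\tr\big(A(A+Vg)^{-1}\big)+\frac\ve V=n-\ell+\frac12.
\end{equation}
As a function of $V$, the left side decreases from $\infty$ to $0$ with negative derivative. So $f$ is well defined and extends smoothly to a neighborhood of each such $(A,g)$. Moreover $f(T^TAT,T^TgT)=f(A,g)$ for invertible $T$. Put
$$S=(A/V+g)^{-1},\qquad w=\ve/V,\qquad\kappa=w+\tr(gS-gSgS).$$

Suppose that $g=I$ and that $A$ has eigenvalues $\nu_1\le\cdots\le\nu_n$. Then $S$ and $J=I-S$ have eigenvalues $s_i=V/(\nu_i+V)$ and $\mu_i=\nu_i/(\nu_i+V)$, and \eqref{defV} reads $\sum\mu_i+w=n-\ell+\frac12$. Since $(n-\ell+1)\mu_\ell\le\sum\mu_i\le\ell\mu_\ell+n-\ell$, we have
$$s_\ell\ge\frac1{2n},\qquad\mu_\ell+w\ge\frac1{2n},\qquad w\le n.$$
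Therefore $V$ is comparable to $\nu_\ell+\ve$, and $\kappa=w+\sum s_i\mu_i$ lies between $1/(4n^2)$ and $2n$.

With $g(x)=a(x)^{-1}$, we define
$$V(x)=f(W(x),g(x)),\qquad Y_i=f_A[W_i],$$
where $f_A$ is the derivative in the first variable at $(W(x),g(x))$. The two-sided bound for $V$ follows from the above.

\emph{Step 2: derivatives of $f$.} Implicit differentiation of \eqref{defV} gives
\begin{equation}\label{df}
f_A[H]=\kappa^{-1}\tr(gSHS),\qquad f_g[k]=-\kappa^{-1}V\tr\big(k(S-SgS)\big).
\end{equation}
The second formula shows that $|Y-DV|\le CV$. We claim that at $g=I$,
\begin{equation}\label{ddf}
|f_{Ag}[H,k]|\le C|k|\,|SHS|,\qquad f_{AA}[H,H]=-\frac2{\kappa V}\tr(S\hat HS\hat HS),\quad\text{where }\hat H=H-\frac{f_A[H]}VA.
\end{equation}
For the first assertion, vary $g$ with velocity $k$. Then $|\dot V|\le CV|k|$ and $\dot S=(-Sk+V^{-1}\dot VJ)S$, so $|\dot\kappa|\le C|k|$. The derivative of $\tr(gSHS)$ is $\tr(kSHS)+2\tr(\dot SHS)$, which is bounded by $C|k||SHS|$.

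For the second, vary $A$ along a line with velocity $H$, and put $\tilde A=A/V$. By \eqref{defV}, $w-\tr(I+\tilde A)^{-1}$ is constant along the line. Hence
$$w'+\tr(S^2\tilde A')=0,\qquad w''+\tr(S^2\tilde A'')=2\tr(S\tilde A'S\tilde A'S).$$
As $Vw$ and $V\tilde A$ are affine along the line, we obtain
$$0=(Vw)''+\tr\big(S^2(V\tilde A)''\big)=\kappa V''+2V\tr(S\tilde A'S\tilde A'S).$$
Since $V\tilde A'=\hat H$, this proves \eqref{ddf}.

\emph{Step 3: the inequality.} Fix a point at which $DW$ is differentiable and \eqref{struct} holds. The quantities $V$ and $\partial_j(a^{ij}Y_i)$ are invariant under linear changes of coordinates. So we may assume that at this point $a=g=I$ and $W=\operatorname{diag}(\nu_1,\ldots,\nu_n)$. Then
\begin{equation}\label{divY}
\partial_j(a^{ij}Y_i)=(\partial_ja^{ij})Y_i+f_A[LW]+\sum_if_{AA}[W_i,W_i]+\sum_if_{Ag}[W_i,\partial_ig].
\end{equation}
Let $\hat W_i=W_i-Y_iW/V$ and $\xi_\al=s_\al e_\al$. Define, with no implied summation,
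$$Z^\al_{ki}=s_\al(\hat W_i)_{\al k}=(W_{\xi_\al})_{ki}-\mu_\al\delta_{\al k}Y_i,\qquad
\mathcal N^2=\sum_i|S\hat W_iS|^2=\sum_{\al,k,i}s_k^2(Z^\al_{ki})^2.$$
Since $SWS/V=SJ$, we have $|SW_iS|\le\mathcal N+C|Y|$. Thus \eqref{df}, \eqref{ddf} and \eqref{divY} give
\begin{equation}\label{divY2}
\kappa\,\partial_j(a^{ij}Y_i)\le\sum_\al Lu_{\xi_\al\xi_\al}-\frac2V\sum_{\al,k,i}s_k(Z^\al_{ki})^2+C(\mathcal N+|Y|).
\end{equation}

Fix $\al$, and write $Z=Z^\al$ and $\xi=\xi_\al$. The matrix $Z$ need not be symmetric. For each pair $k\le i$, let $\tilde Z_{ki}=\tilde Z_{ik}$ be one of the two numbers $Z_{ki},Z_{ik}$ having the least absolute value. Put $X=J\tilde ZJ$. This matrix is symmetric, its range lies in that of $W$, and $|X|\le C$ because $|Y|\le C$. Since $W_\xi$ is symmetric, $|\tilde Z-W_\xi|\le C|Y|$. Also
$$|X_{ki}-\tilde Z_{ki}|=(1-\mu_k\mu_i)|\tilde Z_{ki}|\le s_k|Z_{ki}|+s_i|Z_{ik}|\le2\mathcal N.$$
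Moreover $|W\xi|=V\mu_\al\le V$ and $(W_\xi\xi)_i=(SW_iS)_{\al\al}$. Finally, $\mu_k^2/\nu_k=s_k\mu_k/V$ whenever $\nu_k>0$, so
$$\tr(XW^{-1}X)=\frac1V\sum_{k,i}s_k\mu_k\mu_i^2\tilde Z_{ki}^2\le\frac1V\sum_{k,i}s_k\mu_kZ_{ki}^2.$$
Lemma \ref{lemstruct} therefore gives
$$Lu_{\xi\xi}\le\frac2V\sum_{k,i}s_k\mu_kZ_{ki}^2+C(\mathcal N+|Y|+V).$$
We insert this in \eqref{divY2} and use $s_k-s_k\mu_k=s_k^2$ to get
$$\kappa\,\partial_j(a^{ij}Y_i)\le-\frac{2\mathcal N^2}V+C(\mathcal N+|Y|+V)\le C(|Y|+V)\le C(|DV|+V).\qedhere$$
\end{proof}

Apply Proposition \ref{propwh} to $V$ on a rescaled ball and let $\ve\to0$. For fixed $R>1$ we obtain
\begin{equation}\label{local}
\Big(\frac1{|B_r|}\int_{B_r(x)}\lambda_\ell^{1+2\theta}\Big)^{1/(1+2\theta)}\le C_R\inf_{B_r(x)}\lambda_\ell\qquad\text{whenever }B_{Rr}(x)\subset B.
\end{equation}
In particular, each $\lambda_\ell$ is either identically zero or everywhere positive in $B$.

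\subsection{A matrix inequality}

\begin{lemma}\label{lemJ}
For a constant $t>0$ let $J=W(W+tI)^{-1}$ and $S=I-J$. Then
\begin{equation}\label{codazzi}
\sum_pS_{ip}\,\partial_pJ_{jk}\quad\text{is symmetric in }i,j,k.
\end{equation}
Moreover $LJ\le CI$ almost everywhere on the set where $|a-I|\le1/(8n)$, with $C$ uniform and independent of $t$.
\end{lemma}

\begin{proof}
Since $S=t(W+tI)^{-1}$, we have $\partial_iJ=t^{-1}SW_iS$. So the expression in \eqref{codazzi} equals $t^{-1}D^3u(Se_i,Se_j,Se_k)$, which is symmetric. Differentiating again,
$$t\,LJ=S(LW)S-\frac2ta^{ij}SW_iSW_jS.$$
At a given point choose an orthonormal basis in which $W$ is diagonal. Let $s_k$ and $\mu_k=1-s_k$ be the diagonal entries of $S$ and $J$. For a unit vector $\zeta$, put $\xi=S\zeta$ and $Z=W_\xi$. Then $W_i\xi=Ze_i$, so
$$t\,\zeta^T(LJ)\zeta=Lu_{\xi\xi}-\frac2t\tr(aZSZ).$$
We apply Lemma \ref{lemstruct} with $X=JZJ$. We have $|X-Z|\le2|SZ|$, $|Z\xi|\le|SZ|$, $|W\xi|\le t$ and $XW^{-1}X=t^{-1}JZSJZJ$. Hence
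$$t\,\zeta^T(LJ)\zeta\le-\frac2tT+C(|SZ|+t),\qquad T=\sum_{i,j,k}s_k(1-\mu_k\mu_i\mu_j)a^{ij}Z_{ki}Z_{kj}.$$
Write $a=I+(a-I)$. The identity matrix contributes at least $\sum_{k,i}s_k^2Z_{ki}^2=|SZ|^2$ to $T$. Since
$$0\le s_k(1-\mu_k\mu_i\mu_j)\le s_k(s_k+s_i+s_j)\le(s_k+s_i)(s_k+s_j),$$
the contribution of $a-I$ has absolute value at most
$$\frac1{8n}\sum_k\Big(\sum_i(s_k+s_i)|Z_{ki}|\Big)^2\le\frac18|SZ+ZS|^2\le\frac12|SZ|^2.$$
Thus $t\,\zeta^T(LJ)\zeta\le-t^{-1}|SZ|^2+C(|SZ|+t)\le Ct$.
\end{proof}

\section{Growth on small balls}\label{secgrowth}

The aim of this section is the following estimate.

\begin{proposition}\label{propgrowth}
Let $1\le\ell\le n-1$ and $d=n-\ell$. For $x_0\in B_{1/2}$ and $0<\rho\le1/4$,
$$\frac1{|B_\rho|}\int_{B_\rho(x_0)}\lambda_\ell\le C\,\Gamma_d(\rho)\,m_\ell.$$
\end{proposition}

The proof is by downward induction on $\ell$, and it starts from an estimate for $\lambda_n$.

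\subsection{The largest eigenvalue}
The next lemma rests on the fact that the vector field $L(Du)$ is almost monotone. We imitate the usual proof that monotone fields are locally bounded (compare \cite{AA}).

\begin{lemma}\label{lemtop}
Let $m=\inf_{B_{3/4}}\lambda_n$. For $1<p<\infty$ we have $\|D^2u\|_{W^{1,p}(B_{3/4})}\le C_p\,m$. In particular,
\begin{equation}\label{holder}
\|D^2u\|_{C^{0,1/2}(B_{3/4})}\le Cm.
\end{equation}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $p$. By \eqref{local}, $\|W\|_{L^1(B_{15/16})}\le Cm$. By Poincar\'e's inequality there is an affine function $l$ with $\|u-l\|_{L^1(B_{15/16})}\le Cm$. Since $u-l$ is convex, it follows that $|D(u-l)|\le Cm$ on $B_{7/8}$.

Let $G=(Lu_1,\ldots,Lu_n)$, which is $C^1$ by \eqref{once}, and let $h=|W|+|DW|$. For a unit vector $\xi$, Lemma \ref{lemstruct} with $X=0$ gives
\begin{equation}\label{monotone}
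\xi\cdot\partial_\xi G=Lu_{\xi\xi}+(\partial_\xi a^{ij})u_{ij\xi}\le Ch
\end{equation}
almost everywhere. By continuity, $\xi\cdot\partial_\xi G\le Ch$ everywhere.

Suppose that $B_\rho(x)\subset B_{7/8}$ and $G(x)\ne0$, and put $e=-G(x)/|G(x)|$. For $x'\in B_{\rho/4}(x+\rho e/2)$, the unit vector $\xi=(x'-x)/|x'-x|$ satisfies $\xi\cdot e\ge1/2$. Integrating \eqref{monotone} from $x$ to $x'$,
$$\tfrac12|G(x)|\le-G(x')\cdot\xi+C\int_0^\rho h(x+s\xi)\,ds.$$
Average this in $x'$ against a smooth probability density $\psi$ supported in that ball, with $\psi+\rho|D\psi|\le C\rho^{-n}$. In the first term on the right, write $G_k=a^{ij}\partial_iu_{jk}$ and integrate by parts. In the second, use polar coordinates. The result is
$$|G(x)|\le C\rho^{-n-1}m+C\int_{B_\rho(x)}\frac{h(x')}{|x-x'|^{n-1}}\,dx'.$$
For $3/4\le s<s+2\rho\le7/8$, Young's convolution inequality now gives
$$\|G\|_{L^p(B_{s+\rho})}\le C\rho^{-n-1}m+C\rho\|h\|_{L^p(B_{s+2\rho})}.$$
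Apply the interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT} to the functions $(u-l)_k$, rescaled on balls of radius $\rho$, and sum over a cover of $B_s$ with bounded overlap. We find
$$\|h\|_{L^p(B_s)}\le C\|G\|_{L^p(B_{s+\rho})}+C\rho^{-2}m\le C_1\rho\|h\|_{L^p(B_{s+2\rho})}+C_1\rho^{-n-1}m.$$
Fix $\rho_0=\min(1/32,\,2^{-n-2}/C_1)$ and iterate, starting from $s=3/4$ and using $\rho=2^{-k}\rho_0$ at step $k=0,1,\ldots$. As $h$ is bounded, we obtain $\|h\|_{L^p(B_{3/4})}\le C_1\rho_0^{-n-1}m\sum_k2^{-k}$. Taking $p=2n$ gives \eqref{holder}.
\end{proof}

\subsection{An inequality for averages}
Fix $x_0\in B_{1/2}$ and choose affine coordinates with $x_0=0$ and $a(0)=I$. From now until the last paragraph of this section, balls and eigenvalues refer to these coordinates. Choose a small uniform $r_0\in(0,1)$ such that $B_{2r_0}$ lies in the original ball $B_{3/4}$ and $|a-I|\le1/(8n)$ on $B_{2r_0}$.

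Let $\ell\le n-1$ and $d=n-\ell$, and assume that $\lambda_\ell>0$. Fix a nonnegative radial function $\phi\in C_c^\infty(B_1)$ with integral one. For $0<r\le r_0$ define
$$Q=\lambda_1+\cdots+\lambda_\ell,\qquad M(r)=M_\ell(r)=\int Q(rx)\phi(x)\,dx.$$
The function $M$ is smooth, and \eqref{local} gives
\begin{equation}\label{Mcomp}
\inf_{B_r}\lambda_\ell\le M(r)\le C\inf_{B_r}\lambda_\ell,\qquad r|M'(r)|\le CM(r).
\end{equation}
Let $P(x)$ be the orthogonal projection onto the span of orthonormal eigenvectors for $\lambda_1(x),\ldots,\lambda_\ell(x)$, chosen measurably in $x$. For an $\ell$-dimensional subspace $E$, let $P_E$ be the orthogonal projection onto $E$. We measure the oscillation of $P$ by
$$\omega(r)=\min_E\frac1{|B_r|}\int_{B_r}\tr\big(P_E(I-P)\big).$$

The following lemma is the main step. The test field in its proof is modeled on the one in the monotonicity formula for stationary varifolds \cite{Al}.

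\begin{lemma}\label{lemode}
For $0<r\le r_0$,
$$r^2M''(r)+d\,rM'(r)\le C\big(r+\omega(r)\big)^{\theta/4}M(r).$$
\end{lemma}

\begin{proof}
Fix $r$ and a minimizing subspace $E$. After a rotation, $x=(y,z)\in\R^\ell\times\R^d$ and $E=\R^\ell\times\{0\}$. Greek indices run from $1$ to $\ell$. Put
$$\sigma=(r+\omega(r))^{1/2}\le\sqrt{n+1},\qquad t=M(r)/\sigma.$$
Let $J$ be as in Lemma \ref{lemJ} with this $t$. We rescale to $B_2$, so that in this proof $J$, $P$, $a$ and $\lambda_i$ are evaluated at $rx$. Then \eqref{codazzi} still holds, and
\begin{equation}\label{rescaled}
LJ\le Cr^2I,\qquad|a-I|+|Da|\le Cr\qquad\text{on }B_2.
\end{equation}
Let $N=(J_{\al\beta})$ be the upper left $\ell\times\ell$ block of $J$, and let $v=\tr N$.

\emph{Step 1: comparison of $v$ with $Q$.} The sum of the $\ell$ smallest eigenvalues of $J$ is $\tr(PJ)$. Since $J$ commutes with $P$ and $0\le J\le I$,
$$\tr(PJ)\le v=\tr(P_EJ)\le\tr(PJ)+\tr\big(P_E(I-P)\big).$$
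Also $0\le s-s/(1+s)\le s^{1+\theta}$ for $s\ge0$. We apply this to $s=\lambda_\al/t$ and use \eqref{local} and \eqref{Mcomp} to get
\begin{equation}\label{vQ}
\int_{B_1}\Big|v(x)-\frac{Q(rx)}t\Big|\,dx\le C\omega(r)+C\int_{B_1}(\lambda_\ell/t)^{1+\theta}\le C\sigma^{1+\theta}.
\end{equation}
In particular $\int_{B_1}v\le C\sigma$.

\emph{Step 2: first derivatives.} For a unit vector $\zeta\in E$, let $v_\zeta=\zeta^TJ\zeta+\sigma$. Then $Lv_\zeta\le Cr^2\le Cv_\zeta$ and $v_\zeta\le v+\sigma$, so $\inf_{B_1}v_\zeta\le C\sigma$. Proposition \ref{propwh} gives
$$\int_{B_1}|Dv_\zeta|\le C\sigma,\qquad\int_{B_1}v_\zeta^{-1-\theta}|Dv_\zeta|^2\le C\sigma^{1-\theta},\qquad\int_{B_1}(v+\sigma)^{1+2\theta}\le C\sigma^{1+2\theta},$$
where the last bound comes from summing over a basis of $E$. Since $v+\sigma\le C$ and $2+\theta\ge1+2\theta$,
$$\int_{B_1}v^{1/2}|Dv_\zeta|\le\Big(\int_{B_1}v_\zeta^{-1-\theta}|Dv_\zeta|^2\Big)^{1/2}\Big(\int_{B_1}(v+\sigma)^{2+\theta}\Big)^{1/2}\le C\sigma^{1+\theta/2}.$$
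By polarization,
\begin{equation}\label{DN}
\int_{B_1}|DN|\le C\sigma,\qquad\int_{B_1}v^{1/2}|DN|\le C\sigma^{1+\theta/2}.
\end{equation}
From \eqref{codazzi} and $S=I-J$ we have, for each $\al$ and $\beta$,
$$\partial_\al J_{\beta\beta}-\partial_\beta J_{\al\beta}=\sum_{k=1}^n\big(J_{\al k}\,\partial_kJ_{\beta\beta}-J_{\beta k}\,\partial_kJ_{\al\beta}\big).$$
As $J^2\le J$, we have $|Je_\al|^2\le J_{\al\al}\le v$. Therefore
\begin{equation}\label{almost}
\int_{B_1}\Big|\partial_\al v-\sum_\beta\partial_\beta N_{\al\beta}\Big|\le C\int_{B_1}v^{1/2}|DN|\le C\sigma^{1+\theta/2}.
\end{equation}

\emph{Step 3: the test field.} Let $h(x)=\int_{|x|}^\infty s\phi(se_1)\,ds$. Then $Dh=-\phi\,x$ and $h\in C_c^\infty(B_1)$. The $\R^\ell$-valued field $\Xi=h\,y$ satisfies
$$(\dv_y\Xi)I_\ell-D_y\Xi=\Psi-\eta I_\ell,$$
where
$$\Psi=\phi\,\big(|z|^2I_\ell+y\otimes y\big)\ge0,\qquad\eta=|x|^2\phi-(\ell-1)h.$$
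Apply the Laplacian of $\R^n$ to this identity, pair with $N$ and integrate by parts. By \eqref{almost},
$$\int v\,\Delta\eta-\int\langle N,\Delta\Psi\rangle=\sum_\al\int\Big(\partial_\al v-\sum_\beta\partial_\beta N_{\al\beta}\Big)\Delta\Xi^\al\le C\sigma^{1+\theta/2}.$$
Since $\Psi\ge0$, \eqref{rescaled} and \eqref{DN} give
$$\int\langle N,\Delta\Psi\rangle=\int\langle LN,\Psi\rangle+\int\big\langle\partial_iN,\partial_j\big((a^{ij}-\delta^{ij})\Psi\big)\big\rangle\le C(r^2+r\sigma).$$
Now $r\le\sigma^2$. Combining the last two displays with \eqref{vQ}, we obtain
\begin{equation}\label{Qeta}
\int Q(rx)\Delta\eta(x)\,dx\le Ct\sigma^{1+\theta/2}=C\sigma^{\theta/2}M(r).
\end{equation}

It remains to identify the left side. For a test function $\psi$ put $\mathcal T\psi=-\dv(\psi x)$, so that $r\partial_r\int Q(rx)\psi=\int Q(rx)\mathcal T\psi$. We have $\mathcal T\phi=\Delta h$ and
$$\mathcal T\Delta h=\Delta\big((2-n)h-x\cdot Dh\big)=\Delta\big((2-n)h+|x|^2\phi\big).$$
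Hence $\mathcal T^2\phi+(d-1)\mathcal T\phi=\Delta\eta$, and the left side of \eqref{Qeta} equals $r^2M''+d\,rM'$.
\end{proof}

A gap between consecutive eigenvalues makes $\omega$ small.

\begin{lemma}\label{lemomega}
If $\ell\le n-2$ and $0<r\le r_0$, then $\omega(r)\le C\big(r^2+M_\ell(r)/M_{\ell+1}(r)\big)$.
\end{lemma}

\begin{proof}
Let $x_1$ minimize $\lambda_\ell$ on $\overline{B_r}$, and let $E$ be the range of $P(x_1)$. Take $t=\inf_{B_r}\lambda_{\ell+1}$ in Lemma \ref{lemJ}, and put $v=\tr(P_EJ)$. On $B_r$ we have $J\ge\frac12(I-P)$, so $\tr(P_E(I-P))\le2v$. Also $v(x_1)\le\ell\lambda_\ell(x_1)/t$, and $Lv\le C$ on $B_{2r}$. Proposition \ref{propwh}, applied to $x\mapsto v(rx)+r^2$, bounds the average of $v$ on $B_r$ by $C(r^2+\lambda_\ell(x_1)/t)$. The lemma follows from \eqref{Mcomp} for $\ell$ and $\ell+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propgrowth}]
We may assume that $\lambda_\ell>0$. We show by induction on $d=n-\ell\ge1$ that
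\begin{equation}\label{claim}
M_\ell(\rho)\le C\,\Gamma_d(\rho/R)\,M_\ell(R)\qquad\text{for }0<\rho\le R\le r_0.
\end{equation}
Lemma \ref{lemode} says that $(r^dM')'\le r^{d-2}e(r)M$, where $e(r)=C(r+\omega(r))^{\theta/4}$. By \eqref{Mcomp}, for $\rho\le r\le R$,
$$-r^dM'(r)\le CR^{d-1}M(R)+\int_\rho^Rs^{d-2}e(s)M(s)\,ds.$$
Divide by $r^d$ and integrate in $r$, using $\int_\rho^Rr^{-d}dr\le R^{1-d}\Gamma_d(\rho/R)$. This gives
$$\frac{M(\rho)}{\Gamma_d(\rho/R)}\le CM(R)+\int_\rho^R(s/R)^{d-1}e(s)M(s)\frac{ds}s$$
for every $\rho\in(0,R]$. By Gronwall's inequality,
\begin{equation}\label{gronwall}
\frac{M(\rho)}{\Gamma_d(\rho/R)}\le CM(R)\exp\Big(\int_\rho^R(s/R)^{d-1}\Gamma_d(s/R)\,e(s)\frac{ds}s\Big).
\end{equation}

\emph{The case $d=1$.} By \eqref{holder}, $|W(x)-W(0)|\le C\lambda_n(0)|x|^{1/2}$ on $B_{r_0}$. We may assume that $r_0$ was chosen so small that this is at most $\lambda_n(0)/4$. If $\lambda_{n-1}(0)\ge\lambda_n(0)/2$, then $\lambda_{n-1}$ is comparable to $\lambda_n(0)$ throughout $B_{r_0}$, and \eqref{claim} is clear.

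Otherwise, let $E$ be the range of $P(0)$, and let $\nu$ be a unit vector spanning the kernel of $P(x)$. Then
$$\lambda_n(0)-2|W(x)-W(0)|\le\nu^TW(0)\nu\le\lambda_n(0)\big(1-\tfrac12|P_E\nu|^2\big).$$
So $\tr(P_E(I-P(x)))=|P_E\nu|^2\le C|x|^{1/2}$, and hence $e(s)\le Cs^{\theta/8}$. The integral in \eqref{gronwall} is then uniformly bounded, which proves \eqref{claim}.

\emph{The case $d\ge2$.} Assume \eqref{claim} for $M_{\ell+1}$. Given $\rho$ and $R$, let $\rho_*$ maximize $s^{d-1}M_\ell(s)$ over $s\in[\rho,R]$. For $\rho_*\le s\le R$,
\[
\begin{split}
M_\ell(s)&\le(\rho_*/s)^{d-1}M_\ell(\rho_*)\le(\rho_*/s)^{d-1}M_{\ell+1}(\rho_*)\\
&\le C(\rho_*/s)^{d-1}\Gamma_{d-1}(\rho_*/s)M_{\ell+1}(s)\le C(\rho_*/s)^{1/2}M_{\ell+1}(s).
\end{split}
\]
By Lemma \ref{lemomega}, $e(s)\le C\big(s^{\theta/4}+(\rho_*/s)^{\theta/8}\big)$ on $[\rho_*,R]$. Therefore $\int_{\rho_*}^Re(s)\,ds/s\le C$. Since $(s/R)^{d-1}\Gamma_d(s/R)=1$, applying \eqref{gronwall} at $\rho_*$ gives
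$$\rho^{d-1}M_\ell(\rho)\le\rho_*^{d-1}M_\ell(\rho_*)\le CR^{d-1}M_\ell(R).$$
This proves \eqref{claim}.

We now return to the original coordinates. By \eqref{local}, $\int_{B_{3/4}}\lambda_\ell\le Cm_\ell$. This proves the proposition when $\rho$ is bounded below by a uniform constant, and it also gives $M_\ell(r_0)\le Cm_\ell$. For small $\rho$, the ball $B_\rho(x_0)$ lies in a ball of radius $C\rho\le r_0$ in the new coordinates. The result then follows from \eqref{local}, \eqref{Mcomp} and \eqref{claim} with $R=r_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

Part (iii) is contained in \eqref{holder}. Let $\ell\le n-1$, $d=n-\ell$ and $m=m_\ell$. If $m=0$, then $\lambda_\ell\equiv0$ by \eqref{local}, so we assume $m>0$. We pass from growth on balls to a bound on level sets by matching the radius to the level, in the spirit of the estimates of Hedberg \cite{He} and Adams \cite{Ad} for Riesz potentials.

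Let $V$ be given by Lemma \ref{lemV} with $\ve=m$. Then $\inf_{B_{3/4}}V\le Cm$, so \eqref{wh2} gives
\begin{equation}\label{energy}
\int_{B_{3/4}\cap\{V<\tau\}}|DV|^2\le C\tau m\qquad\text{for all }\tau>0.
\end{equation}
Fix $0<\rho\le1/4$. By Proposition \ref{propgrowth} there is a uniform $C_1$ such that, for every $x_0\in B_{1/2}$, the average of $V$ on $B_\rho(x_0)$ is at most $C_1m\Gamma_d(\rho)$. Set
$$\tau=4C_1m\Gamma_d(\rho).$$
Then $(\min(V,\tau)-\tau/2)_+$ vanishes on at least half of $B_\rho(x_0)$, and it equals $\tau/2$ where $V\ge\tau$. Poincar\'e's inequality gives
$$\tau^2\,\big|B_\rho(x_0)\cap\{V\ge\tau\}\big|\le C\rho^2\int_{B_\rho(x_0)\cap\{V<\tau\}}|DV|^2.$$
Cover $B_{1/2}$ by such balls with bounded overlap and sum. By \eqref{energy}, $|B_{1/2}\cap\{V\ge\tau\}|\le C\rho^2m/\tau$. Since $\lambda_\ell\le CV$, there is a uniform $C_2$ such that
$$\big|\{x\in B_{1/2}:\lambda_\ell(x)>C_2\Gamma_d(\rho)\,m\}\big|\le\frac{C\rho^2}{\Gamma_d(\rho)}\qquad\text{for }0<\rho\le\frac14.$$
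Given $s\ge C_2\Gamma_d(1/4)$, choose $\rho$ so that $s=C_2\Gamma_d(\rho)$. If $d\ge2$, the right side is $C\rho^{d+1}\le Cs^{-(d+1)/(d-1)}$, which is (i). If $d=1$, it is at most $C\rho^2\le Ce^{-2s/C_2}$, which is (ii). For smaller $s$ both bounds hold after enlarging $C$. The $L^q$ estimates follow by integrating in $s$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume $m_\ell>0$. Let $x_0\in B_{1/2}$ and $0<\rho\le1/8$. By Proposition \ref{propgrowth} there is $x_1\in B_\rho(x_0)$ with $\lambda_\ell(x_1)\le Cm_\ell\Gamma_d(\rho)$. Let $E$ be spanned by orthonormal eigenvectors for the $\ell$ smallest eigenvalues of $W(x_1)$, and put $v=\tr(P_EW)$. Then $v\ge\lambda_\ell$ on $B$, and $|Lv|\le C$ by \eqref{twice}. The Harnack inequality for nonnegative solutions with bounded right side \cite[Theorems 9.20 and 9.22]{GT} gives
$$\lambda_\ell(x_0)\le v(x_0)\le C\big(v(x_1)+\rho^2\big)\le C\big(m_\ell\Gamma_d(\rho)+\rho^2\big).$$
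Take $\rho=\min(1/8,\,m_\ell^{1/(d+1)})$, and recall that $m_\ell\le C$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{secex}

It is enough to treat $\ell=1$ and $n=d+1$. Indeed, if we extend such an example so that it is independent of $\ell-1$ further variables, its smallest eigenvalue becomes $\lambda_\ell$. In this section $x=(y,z)\in\R\times\R^d$, the projections onto the two factors are $P_y$ and $P_z$, and constants depend only on $d$.

Let $\psi=\psi_0^2$, where $\psi_0$ is smooth, supported in $\{|z|<1\}$ and equal to $1$ for $|z|\le1/2$. Then $|D\psi|^2\le C\psi$. Let $\chi\in C_c^\infty(-3,3)$ equal $1$ on $[-2,2]$. Define
$$g(y,z)=r^2\psi(z/r)\,b(y),\qquad b(y)=\chi(y)\big(y^2+\sqrt{y^2+r^2}\big).$$
We have $|b|+|b'|\le C$. For $|y|\le2$ we have $b''=2+r^2(y^2+r^2)^{-3/2}$, and for $|y|\ge2$ we have $|b''|\le C$. So $g$ is smooth, supported in $\{|y|\le3,\ |z|\le r\}$, and $\|g\|_{C^2}\le C$.

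For $|y|\le2$, we have $|D_zg_y|^2\le Cr^2\psi(z/r)\le Cg_{yy}$. For $|y|\ge2$, we have $|g_{yy}|\le Cr^2$ and $|D_zg_y|\le Cr$. Hence
\begin{equation}\label{D2g}
D^2g\ge\tfrac12g_{yy}P_y-CP_z\quad(|y|\le2),\qquad D^2g\ge-C(r^2P_y+P_z)\quad(|y|\ge2).
\end{equation}
On $\{|y|\le2\}$ the function $g_{yy}$ is nonnegative, and a fixed fraction of its mass lies in $B_r$:
\begin{equation}\label{mass}
cr^{d+2}\le\int_{B_r}g_{yy}\le\int_{\{|y|\le2\}}g_{yy}\le Cr^{d+2}.
\end{equation}

Let $K$ be the fundamental solution of $-\Delta$ given by $c_d|x|^{1-d}$ if $d\ge2$, and by $\frac1{2\pi}\log(10/|x|)$ if $d=1$. It is positive for $|x|\le5$. Put
$$w=K*g,\qquad U(x)=\int_{\{|y'|\le2\}}K(x-x')\,g_{yy}(x')\,dx'.$$
Then $w$ is smooth and $-\Delta w=g$. Since $K$ and $DK$ are locally integrable, $\|w\|_{C^3(B)}\le C$ and $0<U\le C$ on $B$. The part of the support of $g$ where $|y|\ge2$ has volume at most $Cr^d$ and has distance at least $1$ from $B$. Thus $D^2w=K*D^2g$ and \eqref{D2g} give, on $B$,
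$$D^2w\ge\big(\tfrac12U-Cr^{d+2}\big)P_y-CP_z,\qquad w_{yy}\le U+Cr^{d+2}.$$

Now set
$$u=w-A_1|z|^4+A_2\big(r^{d+2}y^2+|z|^2\big),\qquad f=\Delta u=-g-4(d+2)A_1|z|^2+2A_2(r^{d+2}+d).$$
By \eqref{D2g}, we can fix $A_1$, independent of $r$, so that $f$ is concave on $B$. We then fix $A_2$, also independent of $r$, so that $D^2u\ge\frac12UP_y+P_z$ on $B$. Thus $u$ is convex, $\|u\|_{C^3(B)}+\|f\|_{C^2(B)}\le C$, and
$$cU\le\lambda_1\le u_{yy}\le U+Cr^{d+2}\qquad\text{on }B.$$
The lower bound in \eqref{mass} gives $U(x)\ge cr^{d+2}\Gamma_d(|x|+r)$ on $B_{1/2}$. The upper bound gives $U\le Cr^{d+2}$ at points with $y=0$ and $|z|=1/4$, since these have distance at least $1/8$ from the support of $g$. Therefore $cr^{d+2}\le m_1\le Cr^{d+2}$ and $\lambda_1\ge c\,m_1\Gamma_d(|x|+r)$ on $B_{1/2}$. \qed

\end{document}
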